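\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\e}{\epsilon}

\title[Subsets of tori and their double covers]{Embedding infinitely connected
subsets of tori and their double covers properly into $\CC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a torus or the Riemann sphere. We prove that a domain in $R$ embeds
properly into $\CC^2$ if there is no point near which its complement is both
totally disconnected and of area zero. There may be uncountably many
complementary components, and they may all be points. We also show that every
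bordered Riemann surface in a double cover of a torus embeds properly into $\CC^2$.
\end{abstract}

\maketitle

\section{Introduction, main results and notation}

Forster's conjecture asserts that every open Riemann surface embeds properly
holomorphically into $\CC^2$. We study it for domains $U=R\setminus E$, where $R$
is a closed Riemann surface and $E$ is a nonempty compact set.

Finitely connected planar domains were embedded in \cite{gs,w1}. Wold \cite{w2}
settled the case where $R$ is a torus and $E$ has finitely many components, none
of which is a point. Forstneri\v c and Wold \cite{fw1} showed that the interior
of any compact, smoothly bounded complex curve in $\CC^2$ embeds properly. In
\cite{fw2} they embedded all planar domains with countably many complementary
components and no point components, and also circle domains in which all but
finitely many punctures are limits of discs. They indicated that their method
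should apply to tori, and asked what happens for uncountably many components.
Other infinitely connected examples are in \cite{kp,ma}. Cantor sets with
embeddable complement were found in \cite{or,dw,af}, but in each case the set is
constructed along with the embedding and cannot be prescribed.

Call a point $p\in E$ \emph{thin} if some neighborhood of $p$ meets $E$ in a
totally disconnected set of area zero. Our main result is the following.

\begin{theorem}\label{main}
Let $R$ be a torus or the Riemann sphere, and let $U=R\setminus E$ be a domain.
If $E$ has no thin points, then $U$ embeds properly into $\CC^2$. The same holds
if $E$ has finitely many thin points and is not totally disconnected.
\end{theorem}

This covers every domain without point components in its complement, whatever the
number and shape of the components. It also covers the complement of every Cantor
set that has positive area near each of its points.

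The proof follows Wold's scheme \cite{w1,w2} of creating poles on the boundary
and then applying automorphisms of $\CC^2$. There are two things to do:

\smallskip
(i) place a pole in any prescribed open and closed part of $E$;

(ii) push the image of all of $E$ out of a large ball.
\smallskip

For (i) we use a variant of the exposing of points in \cite{fw1} when a
nondegenerate component is available. On a Cantor set we use Cauchy transforms
that behave like $\bar z$ at one point. This produces a double point, and we
arrange that both of its preimages lie in $E$, where it does no harm. This is done
in Section 4.

For (ii) we move the boundary curves first and the remaining components
afterwards, as in \cite{fw2}. Since $E$ may be arbitrarily complicated near a
pole, we need a version of the Anders\'en--Lempert theorem \cite{al} with uniform
control on half planes. It is proved in Section 5.

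We also obtain results in higher genus.

\begin{theorem}\label{double}
Let $R$ be a branched or unbranched double cover of a torus. For every $p\in R$
there is an injective holomorphic immersion $R\setminus\{p\}\to\CC^*\times\CC^*$.
Consequently every smoothly bounded domain $U\ne R$ embeds properly into $\CC^2$.
So does every domain of the same genus as $R$ whose complement has an interior
point and no thin points.
\end{theorem}

Such surfaces exist in every positive genus. As far as we know, no closed surface
of genus greater than one was previously known to have all its bordered subdomains
embeddable. The last assertion of Theorem \ref{double} is a case of the following.

\begin{theorem}\label{general}
Let $R$ be a closed Riemann surface, and let $U=R\setminus E$ be a domain of the
same genus such that $E$ has no thin points. Suppose that $\Delta\subset\inte E$
is a finite union of disjoint closed discs and that $R\setminus\Delta$ admits an
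injective holomorphic immersion into $\CC^2$. Then $U$ embeds properly into $\CC^2$.
\end{theorem}

We do not settle the conjecture, even in genus zero. Our method cannot create a
pole at an arbitrary thin point (compare the question in the introduction of
\cite{fw2}). So Cantor sets of area zero and infinite sets of isolated punctures,
including those in \cite{or,kp}, are outside its scope.

The coordinates on $\CC^2\subset\CC\times\PP^1$ are $(x,y)$, and we use the same
letters for the components of a map $f$. The closed ball of radius $n$ is $\BB_n$.
A \emph{piece} is a nonempty open and closed subset of $E$. A \emph{disc
component} is a component of $E$ that is a closed disc with $\mathcal C^\infty$
boundary.

\section{Conformal models and admissible maps}

Assume that $U$ has the same genus as $R$. Then $U$ is exhausted by \emph{regular}
sets: compact, connected, smoothly bounded sets $M\subset U$ such that every
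component of $R\setminus M$ is a disc meeting $E$. We call these discs the
\emph{holes} of $M$. If $H$ is a hole, then $H\cap E$ is a piece and $H\setminus E$
is connected. Each component of $E$ has a neighborhood basis of holes.

We say that $E$ is \emph{prepared} if it has finitely many thin points and every
piece that is not totally disconnected contains a disc component. The thin points
form an open subset of $E$, so they are then isolated.

\begin{lemma}\label{model}
Suppose that $E$ has finitely many thin points, and let $\Delta\subset\inte E$ be
a nonempty finite union of disjoint closed discs. Then $U$ is biholomorphic to a
domain in $R$ whose complement is prepared, has the same number of thin points,
and contains $\Delta$ in the interior of finitely many disc components.
\end{lemma}

\begin{proof}
We first modify a single nondegenerate component $C$. Identify a hole containing
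$C$ with a plane disc, and let $\omega$ map $\{|t|>1\}\cup\{\infty\}$ conformally
onto $\PP^1\setminus C$. For $\rho>1$ the map
$\lambda_\rho(z)=\omega(\rho\,\omega^{-1}(z))$ sends $\PP^1\setminus C$ onto the
exterior of a closed disc with analytic boundary. It tends to the identity on
compact sets as $\rho\to1$.

Let $\Delta'\subset\inte E$ be slightly larger than $\Delta$, and fix an annulus
$Q=\omega(\{r_1\le|t|\le r_2\})$ close to $C$. It divides $R\setminus\inte\Delta'$
into an outer and an inner part that overlap in $Q$. These form a Cartan pair in
the open surface $R\setminus\Delta$. By the splitting lemma
\cite[Theorem 4.1]{fo}, for $\rho$ near $1$ we have
$\lambda_\rho=\beta^{-1}\circ\alpha$ near $Q$, where $\alpha$ and $\beta$ are
injective, holomorphic and close to the identity near the outer and the inner part
respectively. Then $\alpha$ and $\beta\circ\lambda_\rho$ glue to an injective
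holomorphic map on $R\setminus(\Delta'\cup C)$. It replaces $C$ by a disc with
analytic boundary, and it is as close to the identity as we wish outside a given
neighborhood of $C$.

There are only countably many pieces. Choose a sequence of nondegenerate
components, starting with those that meet $\Delta$, such that every piece that is
not totally disconnected contains one of them. Modify them one after another,
keeping $\Delta$ in the interior of the complement. Let $V$ be the union of $U$ and
all totally disconnected pieces. At step $n$ we make the new map very close to the
identity on the current images of
\begin{itemize}
\item the $n$th set in a compact exhaustion of $V$;
\item neighborhoods of the boundary curves obtained so far;
\item a finite family of Jordan curves in $U$, increasing with $n$, that surrounds
each disc obtained so far within distance $2^{-n}$.
\end{itemize}
If the errors decrease fast enough, the compositions converge to an injective
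holomorphic map $\phi$ on $V$, and the boundary curves converge to smooth Jordan
curves. The closed discs they bound miss $\phi(U)$ and are surrounded arbitrarily
closely by curves in $\phi(U)$. Hence they are components of $R\setminus\phi(U)$.

Through the boundaries of holes, $\phi$ induces a bijection between the pieces of
the two complements. A totally disconnected piece is mapped onto the corresponding
piece by $\phi$, which is conformal near it. Any other piece corresponds to one
that contains a disc component.
\end{proof}

Let $E$ be prepared. An \emph{admissible map} consists of finitely many (possibly
no) disc components $C_i$, a compact set $A\subset E$, and a continuous map
$f=(x,y)$ into $\CC\times\PP^1$, defined near $R_f:=R\setminus\bigcup\inte C_i$,
with the following properties. We put $E_f=E\cap R_f$.
\begin{itemize}
\item[(A1)] $f$ is holomorphic off $A$, and $x$ is nonconstant on $U$. The set $A$
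is nowhere dense in $E$, and is empty or lies in a totally disconnected piece.
\item[(A2)] $y$ has finitely many poles in $R_f$. They are simple, lie in
$\partial U\setminus A$, and include all thin points. Off the poles, $\re y$ is
bounded below on $E_f$. A pole is called \emph{active} if $\re y$ is bounded below
on $E$ near it, and distinct active poles lie in distinct components of $E$.
\item[(A3)] For each $p\in R_f$ there is a holomorphic function $\pi$ near $f(p)$,
with $d\pi\neq0$, such that $\pi\circ f$ is a holomorphic coordinate at $p$.
\item[(A4)] $f$ is injective on $R_f$, except that it identifies finitely many
disjoint pairs $\{p,q\}\subset A$, the \emph{nodes}. Here $q$ is isolated in $A$,
$f$ is holomorphic near $q$, and for some $\kappa>0$ and all $p'$ near $p$ and $q'$
near $q$,
\[
|f(p')-f(q')|\ge\kappa\big(|f(p')-f(p)|+|f(q')-f(q)|\big).
\]
\end{itemize}
In particular $x$ is bounded, and $f|_U$ is an injective holomorphic immersion
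into $\CC^2$. A pole that lies on no $\partial C_i$ is active.

A compact polynomially convex set $K\subset\CC^2$, possibly empty, is
\emph{compatible} with $f$ if it misses $f(E_f)$ and $K\cup f(A)$ is polynomially
convex. Then $f^{-1}(K)$, taken in $R_f$, is a compact subset of $U$.

The theorems follow from three propositions, proved in Sections 3, 4 and 5.

\begin{proposition}\label{start}
Let $R$ be a torus or the sphere, and let $E$ be prepared. Suppose that $E$ has a
disc component or has no thin points. Then there is an admissible map for which
$f(A)$ is polynomially convex.
\end{proposition}

\begin{proposition}\label{poles}
Let $K$ be compatible with $f$, and let $M$ be regular with
$f^{-1}(K)\subset\inte M$. Then $f$ can be approximated uniformly on $M$ by
admissible maps, again denoted $f$, that have the same two properties and satisfy:
\begin{itemize}
\item[(a)] every hole of $M$ contains an active pole;
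\item[(b)] every $\partial C_i$ contains a pole near which $\re y$ is bounded below
on $R_f$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{push}
Let $f,K,M$ be as in the conclusion of Proposition \ref{poles}, let $B\subset\CC^2$
be compact and polynomially convex, and let $\e>0$. Then there is
$\psi\in\Aut\CC^2$ such that $|\psi-\id|<\e$ on $K\cup f(M)$ and $\psi^{-1}(B)$ is
compatible with $f$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
We first find an admissible map $f_0$ with which the empty set is compatible. For
Theorem \ref{general}, apply Lemma \ref{model} and use the given immersion, with
$A=\emptyset$ and with the $C_i$ the components that meet $\Delta$. After a linear
change of coordinates, $x$ is nonconstant.

For Theorem \ref{main}, suppose first that $R$ is a torus and $U$ has genus zero.
If every component of $E$ lay in a disc, then $H^1(R)\to H^1(E)$ would vanish, so
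$H_1(U)\to H_1(R)$ would be onto and $U$ would have genus one. Hence some component
$C$ lies in no disc. The component of $R\setminus C$ containing $U$ is then a disc
or an annulus, without punctures. Mapping it conformally into the plane reduces
this case to the sphere.

So we may assume that $U$ has the genus of $R$. If $E$ is totally disconnected, it
is prepared. Otherwise we uniformize the end of $R\setminus C$ for one
nondegenerate component $C$ and glue in a disc. This replaces $R$ by a surface of
the same genus in which $E$ has an interior point, and Lemma \ref{model} applies.
In both cases Proposition \ref{start} gives $f_0$.

Put $\Phi_0=\id$ and $\BB_0=\emptyset$. Suppose that $f_n$ is admissible,
$\Phi_n\in\Aut\CC^2$, and $K_n=\Phi_n^{-1}(\BB_n)$ is compatible with $f_n$. Choose
a regular set $M_n$ containing $f_n^{-1}(K_n)$ in its interior, in such a way that
the $M_n$ increase and exhaust $U$. Proposition \ref{poles} gives $f_{n+1}$.
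Proposition \ref{push}, with $B=\Phi_n^{-1}(\BB_{n+1})$, gives $\psi$, and we put
$\Phi_{n+1}=\Phi_n\circ\psi$. Then $K_{n+1}$ is compatible with $f_{n+1}$.

Write $F_n=\Phi_n\circ f_n$. For any $\e_n>0$ we can arrange that
$|F_{n+1}-F_n|<\e_n$ on $M_n$ and $|\Phi_{n+1}\circ\Phi_n^{-1}-\id|<1$ on $\BB_n$.
The second condition gives $\Phi_{n+1}(K_n)\supset\BB_{n-1}$ for $n\ge2$. Since
$f_{n+1}(U\setminus M_n)$ misses $K_n$, we get $|F_{n+1}|\ge n-1$ on
$U\setminus M_n$. If the $\e_n$ decrease fast enough, then $F=\lim F_n$ is an
injective holomorphic immersion of $U$ with $|F|\ge n-2$ on $M_{n+1}\setminus M_n$.
So $F$ is proper.
\end{proof}

\section{Initial embeddings and consequences for double covers}

We begin with standard facts on polynomial hulls.

\begin{lemma}\label{hull}
{\rm(a)} If a disjoint union of compact sets $N_0,\dots,N_m$ is polynomially
convex, then so is each $N_j$, and so is every union of polynomially convex sets
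$T_j\subset N_j$.

{\rm(b)} Let $T$ be a compact subset of a polynomially convex set $N$. If a
function $\pi$, holomorphic near $N$, maps $T$ injectively onto a totally
disconnected set, then $T$ is polynomially convex.

{\rm(c)} Let $Y$ be polynomially convex and let $\Gamma$ be a finite union of
smooth compact curves. Then $\widehat{Y\cup\Gamma}\setminus(Y\cup\Gamma)$ is empty
or a one-dimensional analytic subset of $\CC^2\setminus(Y\cup\Gamma)$. It is empty
if $\Gamma$ is an arc disjoint from $Y$.
\end{lemma}

Parts (a) and (b) follow by applying the Oka--Weil theorem to locally constant
functions and to locally constant functions of $\pi$. Part (c) is Stolzenberg's
theorem \cite{st}. We also use that a polynomially convex set has connected
complement and a basis of polynomially convex neighborhoods.

The next lemma is the place where positive area enters.

\begin{lemma}\label{cauchy}
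Let $F\subset\CC$ be compact and of positive area. Almost every $e\in F$ is a
density point with the following property. Let $\chi$ be smooth on $\CC$ with
$\chi(\infty)=0$, and suppose that $\varphi=\partial\chi/\partial\bar t$ has compact
support and is constant near $0$. Then there are continuous functions $\chi_r$ on
$\PP^1$, vanishing at $\infty$ and holomorphic off
$\operatorname{supp}\varphi\cap r^{-1}(F-e)$, such that as $r\to0$, uniformly in $t$,
\[
\chi_r(t)\to\chi(t),\qquad \chi_r(t)-\chi_r(0)=\chi(t)-\chi(0)+o(1)|t|.
\]
\end{lemma}

We call such points $e$ \emph{good}.

\begin{proof}
Let $\mathcal C$ be the Cauchy transform, with $\bar\partial\mathcal C=\id$, and let
$k=\mathcal C(1_F)$. Then $k\in W^{1,p}_{\rm loc}$ for all $p<\infty$. So at almost
every $e\in F$ the function $k$ is differentiable with $\bar\partial k(e)=1$
\cite[Chapter 6]{eg}. At such a point
\[
k_r(t):=r^{-1}\big(k(e+rt)-k(e)\big)-\partial k(e)\,t=\bar t+o(1)|t|
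\]
on compact sets, and $\bar\partial k_r$ is the indicator function of $r^{-1}(F-e)$.
Put $\chi_r=\varphi k_r-\mathcal C(k_r\bar\partial\varphi)$. Then
$\bar\partial\chi_r=\varphi\,\bar\partial k_r$, and $\chi_r$ converges uniformly to
$\varphi\bar t-\mathcal C(\bar t\,\bar\partial\varphi)=\chi$. The term
$\mathcal C(k_r\bar\partial\varphi)$ is holomorphic in a fixed neighborhood of $0$,
so it converges there in $\mathcal C^1$. This gives the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{start}]
Suppose first that $E$ has a disc component $C_1$. Let $a_j$ be the thin points,
choose a generic $p_0\in\inte C_1$, and take $A=\emptyset$. On the sphere let $x$ be
a M\"obius function with pole $p_0$, and let $y=\sum_j1/(x-x(a_j))$. On a torus put
\[
x=\wp(z-p_0),\qquad y=\frac{\wp'(z-p_0)+Q(x)}{\prod_j(x-x(a_j))},
\]
where $Q$ is a polynomial with $Q(x(a_j))=\wp'(a_j-p_0)$; compare \cite{kp}. The
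values $x(a_j)$ are distinct and not critical. In the fibre of $x$ through $a_j$,
the function $y$ has a pole at $a_j$ and is finite at the other point. Elsewhere
$f$ differs from the Weierstrass embedding by an affine change of $y$ in each
fibre. So $f$ is admissible.

Now let $E$ be totally disconnected without thin points. Removing small discs
around a countable dense subset, we find a compact set $F\subset E$ of positive
area that is nowhere dense in $E$.

On the sphere we may assume that $E\subset\CC$. Let $b$ maximize $\re z$ on $E$,
choose $F$ with $b\notin F$, and put $A=F$ and
$f=(\mathcal C(1_F),1/(b-z))$. This map is admissible, and Lemma \ref{hull}(b)
applies to $f(A)$ with $\pi=y$.

On a torus let $z$ be the flat coordinate and $\zeta$ the Weierstrass zeta
function. Choose small pieces around two distinct density points of $F$. Let $b_1$
minimize $\re z$ on the first and let $b_2$ maximize it on the second. Put
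\[
y=\zeta(z-b_1)-\zeta(z-b_2),\qquad\sigma(z)=b_1+b_2-z .
\]
Then $\re y$ is bounded below on $E$, and the fibres of $y$ are the orbits of
$\sigma$. The area of $F\cap(s-F)$ is continuous in $s$ and positive at the sum of
two density points. So $F\cap\sigma(F)$ has positive area if the pieces are small.
Choose good points $a_1,a_2$ of $F$ in this set such that the six points
$a_j,\sigma a_j,b_j$ are distinct, and let $X=\zeta(z-a_1)-\zeta(z-a_2)$. The
function $X-X\circ\sigma$ has four simple poles. Hence its zeros are exactly the
four fixed points of $\sigma$, and they are simple.

We now remove the poles of $X$. Let $\chi$ be smooth, equal to $\bar t$ near $0$ and
to $1/t$ for $|t|\ge1$, with no zero except $0$. Let $\beta$ be smooth, supported in
the unit disc, and equal to $1$ near $0$. Lemma \ref{cauchy} at $a_j$ gives
functions $\chi^j_r$ and $\beta^j_r$. After taking linear combinations we may assume
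that their coefficients of $1/t$ at infinity are exactly $1$ and $0$. Put
$h_j=\chi_r^j+\mu_j\beta_r^j$ with $|\mu_j|\le1$. The function
\[
r^{-1}h_j\big((z-a_j)/r\big)-1/(z-a_j)
\]
is $O(r|z-a_j|^{-2})$ for $|z-a_j|\ge2r$. As it has no residue, there is a function
$p_j$ on $R$, holomorphic and $O(r)$ away from $a_j$, that differs from it near
$a_j$ by a holomorphic function of size $O(r)$. Then $x=X+p_1-p_2$ is continuous on
$R$. For $d=x-x\circ\sigma$ we have, near $a_j$,
\[
\pm r\,d(a_j+rt)=h_j(t)+r\,w_j(a_j+rt),
\]
where $w_j$ is holomorphic and uniformly bounded on a fixed disc, and affine in
$(\mu_1,\mu_2)$. So $d(a_1)=d(a_2)=0$ is a linear system for $(\mu_1,\mu_2)$ whose
matrix tends to the identity and whose solution tends to $0$. We fix this solution.

For small $r$, Lemma \ref{cauchy} gives $|d(a_j+rt)|\ge c|t|/r$ for $|t|\le2$, with
$c>0$ independent of $r$. For $|t|\ge2$ we have $th_j(t)=1+o(1)$, so $d$ has no
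other zero in a fixed disc around $a_j$. The same holds at $\sigma a_j$. Elsewhere
$d\to X-X\circ\sigma$, so the remaining zeros of $d$ are the fixed points of
$\sigma$, and they are simple. Thus $f=(x,y)$ satisfies (A3) and identifies only the
pairs $\{a_j,\sigma a_j\}$.

Measured from such a double point, the increments of $x$ and $y$ satisfy
$|\delta x|\ge c'r^{-2}|\delta y|$ near $a_j$ and $|\delta x|\le C|\delta y|$ near
$\sigma a_j$. This gives (A4). Let $A$ consist of $\sigma a_1,\sigma a_2$ and the
points of $F$ within distance $r$ of $a_1$ or $a_2$. Then $f$ is admissible, and
Lemma \ref{hull}(b) applies to $f(A)$ with $\pi=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
Let $\varpi\colon R\to T=\CC/(\mathbb Z+\tau\mathbb Z)$ be the covering and $\sigma$
its involution. We may assume that $\varpi(p)=0$. Let $\eta_1,\eta_2$ be the
quasi-periods of $\zeta$. By Legendre's relation, $(1,\eta_1)$ and $(\tau,\eta_2)$
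form a basis of $\CC^2$. So the quotient $Y$ of $\CC^2$ by the group they generate is
$\CC^*\times\CC^*$. This is Serre's example of a Stein affine bundle over $T$; see
\cite[Chapter VI]{ha}.

The $\sigma$-odd holomorphic functions form a line bundle over $T$, which is trivial
over $T\setminus\{0\}$. A generator is an odd function $s$ on
$R\setminus\varpi^{-1}(0)$ whose zeros are the ramification points, all simple. For
$\lambda\neq0$ and $t\in\mathcal O(T\setminus\{0\})$, the formula
\[
q\longmapsto\big(z,\ \zeta(z)+\lambda s(q)+t(z)\big),\qquad z=\varpi(q),
\]
defines a map into $Y$. It separates $q$ from $\sigma q$ when $q\neq\sigma q$, and it
is an immersion at the ramification points because of the term $\lambda s$. So it is
an injective immersion of $R\setminus\varpi^{-1}(0)$. If $p=\sigma p$ we are done.

Otherwise we must make the map holomorphic at $\sigma p$, where $z$ is a coordinate.
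A principal part at $0$ belongs to some $t\in\mathcal O(T\setminus\{0\})$ exactly when
its residue vanishes. Hence $\lambda$ and $t$ can be chosen as needed if
$\operatorname{Res}_{\sigma p}(s\,dz)\ne0$. We may replace $s$ by $e^{g}s$ for any
$g\in\mathcal O(T\setminus\{0\})$. If all these residues vanished, then
$\operatorname{Res}_{\sigma p}(gs\,dz)=0$ for every $g$. Taking $g=1$, we find $t$ such
that $s-t$ is holomorphic at $\sigma p$. Taking $g=\wp,\wp',\wp'',\dots$ and using
$\operatorname{Res}_0(gt\,dz)=0$, we see that $s-t$ is constant near $\sigma p$. Then $s$
is even by the identity theorem, a contradiction.

The statement on smoothly bounded domains now follows from
\cite[Corollary 1.2]{fw1}, quoted in the introduction, by choosing $p$ outside
$\overline U$. The last statement follows from Theorem \ref{general}.
\end{proof}

\section{Perturbing surfaces and creating poles -- proof of Proposition \ref{poles}}

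Throughout this section $f,K,M$ are as in the hypothesis of Proposition
\ref{poles}. We say that $f+\theta$ is a \emph{small deformation} of $f$ on a compact
set $Y\subset R_f$ if $\theta$ takes the same value at the two points of each node,
and locally on $Y$ we have $\theta=\Theta\circ f$. Here $\Theta$ is a holomorphic map
to $\CC^2$, defined on one of finitely many fixed open sets in $\CC\times\PP^1$, and
as small as we please.

\begin{lemma}\label{small}
A small deformation satisfies {\rm(A1)--(A4)} on $Y$, with the same poles, active
poles and nodes. If $A\subset Y$, then $K\cup(f+\theta)(A)$ is polynomially convex.
\end{lemma}

\begin{proof}
The map $\id+\Theta$ is $\mathcal C^1$-close to the identity, also along $y=\infty$.
This gives (A3), with $\pi\circ(\id+\Theta)^{-1}$ in place of $\pi$, and hence local
injectivity. The inequality in (A4) survives because each $\Theta$ has a small
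Lipschitz constant and the node remains a double point. Injectivity elsewhere follows
by compactness. The function $y$ changes by a bounded amount, which gives (A2).

The set $f(A)$ is totally disconnected. Split it into small disjoint compact parts,
each in the domain of one of the functions $\pi$. At a node only one branch
contributes more than the double point itself, so we may take $\pi$ injective on each
part, with totally disconnected image. Choose a polynomially convex neighborhood of
$K\cup f(A)$ that splits accordingly, and apply Lemma \ref{hull}(b) and (a).
\end{proof}

Call $e\in R_f\setminus A$ \emph{free} if it is not a pole and $x(e)$ differs from
the values of $x$ at the nodes. Only countably many points of $R_f\setminus A$ are
not free. Let $z$ be a coordinate centered at a free point $e$, let
$D=\{|z|\le\rho\}$, and write $tD=\{|z|\le t\rho\}$.

\begin{lemma}\label{graft}
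For all small $\rho$ there are bounded linear operators $h\mapsto h^\flat$ and
$h\mapsto h^\sharp$, acting on bounded holomorphic maps from
$\inte(2D)\setminus\frac14D$ to $\CC^2$, with the following properties. The map
$h^\flat$ is holomorphic near $D$, and $h^\sharp$ is defined near
$Y=R_f\setminus\inte\frac12D$. We have $h^\sharp=h+h^\flat$ on $D\cap Y$. If $h$ is
small, then $f+h^\sharp$ is a small deformation of $f$ on $Y$.
\end{lemma}

\begin{proof}
Choose distinct points $q_i\in U$ with $x(q_i)\neq x(e)$ such that
$H^1(R,\mathcal O(\sum q_i))=0$. Let $k$ be a polynomial with $k(x(e))\neq0$ that
vanishes at the $x(q_i)$ and at the values of $x$ at the nodes. Take $\rho$ so small
that $k(x)$ has no zeros on $2D$. Solving a Cousin problem, componentwise and with
bounded linear operators, write $h/k(x)=a-b$. Here $b$ is holomorphic near $D$, and
$a$ is meromorphic near $R\setminus\inte\frac12D$ with at most simple poles at the
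$q_i$. Put $h^\sharp=k(x)a$ and $h^\flat=k(x)b$.

Then $h^\sharp$ vanishes at the nodes. By (A3), a function holomorphic near a point
of $R_f$ is locally a holomorphic function of $f$. Apply this to $a$ away from the
$q_i$, and to $h^\sharp$ itself at the $q_i$.
\end{proof}

If $h$ is also defined near $D\cap R_f$, we write $f_h$ for the map that equals
$f+h+h^\flat$ on $D$ and $f+h^\sharp$ off $\frac12D$. We first use this construction
to pull a small part of the surface far away.

\begin{lemma}\label{tent}
Let $e\in E_f$ be free. There are a polynomial map
$\gamma=(\gamma_1,\gamma_2)\colon\CC\to\CC^2$ with $\gamma(0)=0$, a disc $D$ as
above, a compact neighborhood $W$ of $[0,1]$, and $\kappa>0$ such that
\begin{equation}\label{tip}
x(e)+\gamma_1(1)\notin x(R_f)\cup x(K),\qquad
|\gamma_1(w)-\gamma_1(1)|\ge\kappa|w-1|\quad(w\in W),
\end{equation}
and such that the following holds.

Let $g_\nu$ be continuous functions defined near $D\cap R_f$ and on
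$2D\setminus\frac14D$, with $g_\nu(D\cap R_f)\subset W$. Suppose that $g_\nu\to0$
uniformly on these sets outside every neighborhood of $e$, and that $g_\nu$ is
holomorphic off a compact set $A_\nu$. Suppose also that the $A_\nu$ are empty or
shrink to $e$, and that $A\cup A_\nu$ is as in {\rm(A1)}. Then for large $\nu$ the
map $f_\nu=f_{\gamma\circ g_\nu}$ is admissible with singular set $A\cup A_\nu$ and
the same poles and nodes as $f$. Moreover $K$ is compatible with $f_\nu$,
$f_\nu^{-1}(K)\subset\inte M$, and $f_\nu\to f$ on $M$.
\end{lemma}

\begin{proof}
The closed set $f(R_f)\cap\CC^2$ has topological dimension two, so it does not
disconnect $\CC^2\setminus K$ \cite[Theorem IV 4]{hw}. Hence there is a smooth arc
$\Gamma=f(e)+\gamma([0,1])$ that leaves the surface transversally at $f(e)$ and
otherwise misses $f(R_f)\cup K$. We choose it so that $\re\gamma_1'(1)>0$ and so
that $\re x$ is larger at its endpoint than anywhere else on
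$\Gamma\cup f(R_f)\cup K$. After a small perturbation, $\gamma'(t)$ is never a complex
multiple of $f'(e)$. These properties are stable under $\mathcal C^1$ approximation,
so we may take $\gamma$ polynomial. Then \eqref{tip} holds for small $W$.

The map $G(z,w)=f(z)+\gamma(w)$ is an injective immersion along $\{e\}\times[0,1]$.
So it is one near $D\times W_0$, for a small disc $D$ disjoint from $M\cup A$ and a
compact neighborhood $W_0$ of $[0,1]$. By Lemma \ref{hull}(c),
$K\cup f(A)\cup\Gamma$ has a polynomially convex neighborhood that is the disjoint
union of a neighborhood $N_0$ of $K\cup f(A)$ and a neighborhood
$N_1\subset G(\inte D\times\inte W_0)$ of $\Gamma$. Choose $W\subset\inte W_0$ so thin
that $f(e)+\gamma(W)$ lies in $\inte N_1$ and misses $f(R_f\setminus\inte D)\cup K$.

On $D\cap R_f$ we have $f_\nu(z)=G_\nu(z,g_\nu(z))$, where
$G_\nu=G+(\gamma\circ g_\nu)^\flat\to G$. So $f_\nu$ is injective there and satisfies
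(A3), with $\pi$ the first component of $G_\nu^{-1}$. Off $\inte\frac12D$ it is a
small deformation of $f$. The set $f_\nu(\frac12D\cap R_f)$ lies in an arbitrarily
small neighborhood of $f(\frac12D\cap R_f)\cup(f(e)+\gamma(W))$. Hence it misses $K$
and $f_\nu(R_f\setminus D)$.

Finally, $K\cup f_\nu(A)\subset N_0$ is polynomially convex by Lemma \ref{small}, and
$f_\nu(A_\nu)\subset N_1$ is polynomially convex by Lemma \ref{hull}(b). Their union
is polynomially convex by Lemma \ref{hull}(a).
\end{proof}

In the next two lemmas, \emph{approximation} means uniform approximation on $M$ by
admissible maps that are compatible with $K$ and satisfy $f^{-1}(K)\subset\inte M$.
Near each old pole, $y$ changes by a bounded function.

\begin{lemma}\label{cont}
Let $C$ be a disc component. Then $f$ can be approximated by maps for which $C$ is
one of the $C_i$ and $\partial C$ contains a pole as in Proposition \ref{poles}{\rm(b)}.
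If the hole containing $C$ has no active pole, we can also create one in that hole.
\end{lemma}

\begin{proof}
Add $C$ to the $C_i$ if necessary, choose a free point $b\in\partial C$, and apply
Lemma \ref{tent} at $b$. Choose a small round disc, in the coordinate $z$, that lies
in $\inte C$ except for touching $\partial C$ at $b$. Let $\xi(z)$ be a M\"obius map of
its exterior onto the right half plane, with $\xi(0)=0$. Put
$g_\delta=(1+\xi/\delta)^{-\alpha}$, where $\alpha>0$ is so small that
$\{|w|\le1,\ |\arg w|\le\alpha\pi/2\}\subset W$. As $\delta\to0$ these functions
satisfy the hypotheses of Lemma \ref{tent}, with $A_\nu=\emptyset$. Moreover
$|g_\delta-1|\ge c\min(1,|z|/\delta)$ on $D\cap R_f$.

Let $\tilde x$ be the first component of the new map. By \eqref{tip},
\[
|\tilde x(z)-\tilde x(b)|\ge\kappa c\min(1,|z|/\delta)-C_0|z|
\]
on $D\cap R_f$, with $C_0$ independent of $\delta$. So for small $\delta$ we have
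$d\tilde x(b)\ne0$, and $\tilde x\neq\tilde x(b)$ at the other points of $R_f$ in a
fixed neighborhood of $b$. Outside that neighborhood $\tilde x$ is close to $x$, and
\eqref{tip} again gives $\tilde x\neq\tilde x(b)$. We rename the new map $f$. By
compactness there is a disc $O$ around $x(b)$, disjoint from $x(K)$, such that
$x^{-1}(O)$ is a small neighborhood of $b$ in $R_f$ on which $x$ is injective and
$dx\neq0$.

There is a point $a\ne b$ of $\partial U$ in $x^{-1}(O)$ at which a round disc in $U$
touches $E$. Indeed, take a point of $U$ very close to a point of
$\partial C\setminus\{b\}$ near $b$, and let $a$ be a nearest point of $E$. Replace $y$
by
\[
y+\frac{\e_1}{x-x(b)}+\frac{\e_2}{x-x(a)},
\]
with $\e_1\ne0$ and $\e_2$ small; take $\e_2=0$ if no active pole is wanted. Choose the
arguments of $\e_1$ and $\e_2$ so that the touching discs at $b$ and $a$ correspond to
left half planes. Then $\re y$ is bounded below on $R_f$ near $b$ and on $E$ near $a$.
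The pole $b$ is not active. Over $O$ the surface is still a graph and misses $K$.
Outside a smaller neighborhood of $a$ and $b$ we have a small deformation.
\end{proof}

\begin{lemma}\label{cantor}
Let $H$ be a hole of $M$ with no active pole, such that $E\cap H$ is totally
disconnected. Then $f$ can be approximated by maps with an active pole in $H$.
\end{lemma}

\begin{proof}
Thin points are active poles, so $H$ contains none. Since $A$ is nowhere dense in $E$,
there is a compact set $F\subset(E\cap H)\setminus A$ of positive area that is nowhere
dense in $E$. Choose a good and free point $e\in F$, and apply Lemma \ref{tent} at $e$.

\emph{Step 1: a line that meets the surface in two points of $E$.} Modifying
$\bar t(1-t)$ near its zeros, we get a smooth function $\vartheta$ that equals $\bar t$
near $0$ and $1-t$ near $1$, has no other zeros, and satisfies $\re\vartheta<0$ for
$|t|\ge2$. Let $0\le\varrho\le1$ be smooth, equal to $1$ for $|t|\le2$ and to $0$ for
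$|t|\ge3$. For small $\eta>0$, the function $\chi=\varrho\,(1+\eta\vartheta)$ has values
in $\inte W$ and equals $1$ only at $t=0$ and $t=1$. Let $\beta$ be a smooth function
supported in a small disc around $1$ and equal to $1$ near $1$. With $\chi_r,\beta_r$
from Lemma \ref{cauchy}, put
\[
g(z)=\chi_r(z/r)+s\beta_r(z/r)
\]
for small $s\in\CC$. Let $\tilde x$ be the first component of $f_{\gamma\circ g}$. For
$|t|\le3$,
\begin{equation}\label{level}
\tilde x(rt)-\tilde x(0)=\gamma_1(g(rt))-\gamma_1(g(0))+O(r|t|).
\end{equation}
Since $e$ is a density point, there are $t_r\to1$ with $rt_r\in F$. At $t=t_r$, the left
side of \eqref{level} is holomorphic in $s$ and converges to
$\gamma_1(1+s)-\gamma_1(1)$. By Hurwitz's theorem it vanishes for some $s=s_r\to0$. We
use this value of $s$, so that Lemma \ref{tent} applies.

Now \eqref{level} converges uniformly to $\gamma_1(\chi(t))-\gamma_1(1)$, which by
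\eqref{tip} vanishes only at $0$ and $1$. Near $t=1$ the functions are holomorphic, so
$t_r$ is the only zero there, and it is simple. Near $t=0$, the second estimate in
Lemma \ref{cauchy} bounds \eqref{level} below by a constant times $|t|$, and bounds
$|g(rt)-g(0)|$ above by a constant times $|t|$. On the rest of $R_f$ the function
$\tilde x$ is close to $x$, and so differs from $\tilde x(0)$.

Fix a small $r$, rename the new map $f$, and put $c=x(e)$. Let $e'\in F$ be the point
$rt_r$. We have shown that $x^{-1}(c)=\{e,e'\}$, that $c\notin x(K)$, that $e\in A$, that
$e'$ is free with $dx(e')\ne0$, and that
\begin{equation}\label{cone}
|f(q)-f(e)|\le C_0|x(q)-c|\qquad\text{for $q$ near $e$.}
\end{equation}

\emph{Step 2: the pole.} Now let $z$ be a coordinate centered at $e'$. For $a$ near $0$,
Lemma \ref{graft} at $e'$ extends $1/(z-a)$, up to a holomorphic term, to a function
$m_a$ near $R_f$. It depends holomorphically on $a$. Consider
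\[
\tilde f=(x,\tilde y)=(x,\ y+\e(a)m_a),\qquad
\e(a)=\frac{y(e)-y(e')}{m_a(e')-m_a(e)} .
\]
Then $\tilde f(e)=\tilde f(e')$. Since $y(e)\neq y(e')$ and $m_a(e')=-1/a+O(1)$, the
function $\e(a)$ is holomorphic with a simple zero at $a=0$.

The point $e'$ is not isolated in $E$. So there is a piece $E'$ inside a small disc that
is arbitrarily close to $e'$ but does not contain it. Let $\Psi$ be a primitive of
$-1/\e$ on that disc, and let $a$ maximize $\re\Psi$ on $E'$. Near $a$,
\[
\frac{\e(a)}{z-a}=\frac1{\Psi(a)-\Psi(z)}+O(1),
\]
so $\re\tilde y$ is bounded below on $E$ near $a$. Thus $a$ is an active pole.

It remains to check the double points. By \eqref{cone} and Lemma \ref{graft}, there are
a neighborhood $O$ of $e$ and a constant $C_1$, both independent of $a$, such that
\[
|\tilde y(q)-\tilde y(e)|\le C_1|x(q)-c|\qquad(q\in O).
\]
Near $e'$, on the other hand,
\[
\tilde y(z)-\tilde y(e')=\frac{\e(a)}a\cdot\frac z{z-a}+O(|z|).
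\]
Hence there is a fixed small neighborhood $O'$ of $e'$ such that, for all small $a$,
\[
|\tilde y(p)-\tilde y(e')|\ge2C_1|x(p)-c|\qquad(p\in O').
\]
We may assume that $x$ is injective on $O'$, that $x(O')$ misses $x(K)$, and that
$x^{-1}(x(O'))\subset O\cup O'$. The two branches lie in cones that meet only at their
common vertex. So $\{e,e'\}$ is the only double point involving $O'$, and it satisfies
the inequality in (A4).

Off $O'$ the map $\tilde f$ is a small deformation of $f$. We add $e'$ to $A$. This does
not change $\tilde f(A)$, so $K$ is compatible with $\tilde f$ by Lemma \ref{small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poles}]
Since $E$ is prepared, Lemma \ref{cont} or Lemma \ref{cantor} applies to each hole that
has no active pole. After treating these holes in turn, apply the first part of Lemma
\ref{cont} to each $C_i$ for which (b) still fails.
\end{proof}

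\section{Pushing the boundary to infinity -- proof of Proposition \ref{push}}

The idea is to regard $y=\infty$ as an ordinary line, so that the image of $E_f$ becomes
compact. For a large constant $L$ put
\[
u=\frac1{y+L},\qquad v=\log(y+L),\qquad Z=\CC\times(\PP^1\setminus\{-L\}),\qquad
\mathcal P=\{\re y+L\ge1\}\cup\{y=\infty\}.
\]
We identify $Z$ with $\CC^2$ by means of $(x,u)$. Then $\mathcal P$ becomes
$\{|u-\frac12|\le\frac12\}$. On a closed disc in $\{\re y+L>0\}$, each of $y$ and $u$ is a
uniform limit of polynomials in the other. So a compact subset of $\mathcal P\cap\CC^2$ is
polynomially convex in $Z$ if and only if it is so in $\CC^2$.

The following lemma rests on the density property for vector fields vanishing on a line,
due to Varolin \cite{va}. That property was applied to a hyperplane at infinity in
\cite{fw3}. We need in addition to return to automorphisms of the original $\CC^2$.

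\begin{lemma}\label{AL}
Let $V_t$, $0\le t\le1$, be holomorphic vector fields on open subsets of $Z$ that vanish
on $\{u=0\}$ and are piecewise constant in $t$. Suppose that their flow $\phi_t$ is
defined on a compact set $X$, that $\phi_t(X)\subset\mathcal P$, and that $V_t$ is defined
near the polynomial hull of $\phi_t(X)$ in $Z$. (At a jump this is required for both
fields.) Then $\phi_1$ can be approximated by automorphisms of $\CC^2$, uniformly on
$X\cap\CC^2$ in the coordinates $(x,v)$.
\end{lemma}

\begin{proof}
The trajectories of $X\cap\CC^2$ lie in $\{\re v\ge0,\ |\operatorname{Im}v|\le\pi/2\}$.
So they keep a positive distance from the boundary of
\[
\mathcal G=\{|x|\le C,\ \re v\ge-1,\ |\operatorname{Im}v|\le2\}
\]
for large $C$. We have $u=e^{-v}$ and $u\partial_u=-\partial_v$. Hence, in the coordinates
$(x,v)$, the fields $V_t$ are bounded with all derivatives on a uniform neighborhood of the
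trajectories. The same holds on $\mathcal G$ for polynomial fields on $Z$ that vanish on
$\{u=0\}$. Therefore all estimates below are uniform, although $X\cap\CC^2$ is not compact.

Subdivide the time interval and approximate $V_t/u$ by the Oka--Weil theorem. By Gronwall's
inequality we may then assume that the $V_t$ are polynomial and divisible by $u$. Put
\[
a_k=u^k\partial_x,\qquad b_k=xu^k\partial_x\quad(k\ge1),\qquad
c_j=x^ju\partial_u\quad(j\ge0).
\]
For $j,k\ge1$ we have
\[
[a_k,c_j]-[b_k,c_{j-1}]=x^{j-1}u^k\,u\partial_u,\qquad
[a_k,c_j]=jx^{j-1}u^k\,u\partial_u-kx^ju^k\partial_x .
\]
So each $V_t$ is a linear combination of the fields $a_k,b_k,c_j$ and their brackets. By the
product and commutator formulas for flows, $\phi_1$ is uniformly approximated by a finite
composition of their flows, for small complex times $\tau$. All intermediate images stay
close to the trajectories, hence well inside $\mathcal G$.

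These flows are
\[
(x+\tau u^k,\,y),\qquad(xe^{\tau u^k},\,y),\qquad\big(x,\,(y+L)e^{-\tau x^j}-L\big).
\]
The last is an automorphism of $\CC^2$. The projection of $\mathcal G$ to the $y$-plane is a
closed set whose complement in $\PP^1$ is connected and locally connected at $\infty$. By
Arakelian's theorem \cite{rr}, $u^k$ is a uniform limit of entire functions of $y$ on this
set. Substituting such functions for $u^k$ turns the first two maps into automorphisms of
$\CC^2$, and changes the composition arbitrarily little.
\end{proof}

Let $R^+$ be the union of $R_f$ and thin open collars inside the $C_i$. We take the collars
so thin that (A3) and (A4) hold on $R^+$ and that their images miss $K$.

\begin{lemma}\label{convex}
Let $S\subset R_f$ be a compact set containing $A\cup f^{-1}(K)$, with
$K\cup f(S)\subset\mathcal P$. If every component of $R^+\setminus S$ contains a point where
$y=-L$, then $K\cup f(S)$ is polynomially convex in $Z$.
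\end{lemma}

\begin{proof}
The set $S$ is the intersection of compact neighborhoods in $R^+$ that have real analytic
boundary, contain no point where $y=-L$, and have the same property of the complement. So we
may replace $S$ by such a neighborhood. The set $Y=K\cup f(A)$ is polynomially convex in $Z$.
Put $\Gamma=f(\partial S)$ and $X=Y\cup\Gamma$. By the maximum principle
$f(S)\subset\widehat X$, and by Lemma \ref{hull}(c) the set $\widehat X\setminus X$ is an
analytic curve. Let $V$ be the union of its irreducible components that are not contained in
$f(S)$. We must show that $V$ is empty.

If $V$ contained an open subset of $(f(R^+)\cap Z)\setminus X$, it would contain a whole
connected component of this curve. A component inside $f(S)$ is closed in $Z\setminus X$, and
so is excluded by the definition of $V$. A component outside $f(S)$ is unbounded in $Z$, while
$V$ is bounded. Hence $V$ meets $f(R^+)\setminus X$ in a discrete set.

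Near a point of $\Gamma$, the image $f(R^+)$ is a connected complex curve $\Sigma$. The curve
$V\setminus\Sigma$ is analytic off $\Sigma$ and extends analytically across
$\Sigma\setminus\Gamma$. By the theorem of Thullen, Remmert and Stein \cite{rs}, it then extends
across all of $\Sigma$. So $\overline V\setminus Y$ is a bounded analytic curve in
$Z\setminus Y$. By the maximum principle it lies in $\widehat Y=Y$, so it is empty.
\end{proof}

The boundary curves are handled by the following result of Wold \cite[Lemma 1]{w1}; see also
\cite{dw}.

\begin{lemma}\label{wold}
Let $K\subset\CC^2$ be compact and polynomially convex, and let $\Gamma\subset\CC^2\setminus K$
be a finite disjoint union of smooth, properly embedded real lines. Suppose that a linear
function $\ell$ is proper on $\Gamma$ and that, for all large $r$, it is injective on
$\Gamma\cap\{|\ell|\ge r\}$ and the set $\{|t|>r\}\setminus\ell(\Gamma)$ has no bounded
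components. Then for every compact set $B$ there are automorphisms $\psi$ of $\CC^2$,
arbitrarily close to the identity on $K$, with $\psi(\Gamma)\cap B=\emptyset$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{push}]
Put $K_1=K\cup f(M)$. For large $L$ there is a point with $y=-L$ close to each pole. For an
active pole this point lies in $U$. For a pole as in Proposition \ref{poles}(b) it lies in the
collar. So Lemma \ref{convex} applies to $S=M\cup E_f$. By Lemma \ref{hull}(a), $K_1$ is
polynomially convex.

\emph{Step 1: the boundary curves.} Each $\partial C_i$ contains a pole, so
$\Gamma=f(\bigcup\partial C_i)\cap\CC^2$ consists of properly embedded lines. Since $\re y$ is
bounded below on $\Gamma$, the two ends at a pole project under $y$ to curves asymptotic to the
two ends of a vertical line. Different poles have different values of $x$. So for
$\ell=y+\eta x$ with generic $\eta$ the asymptotes are distinct, and Lemma \ref{wold} applies.
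We obtain $\psi_1$, close to the identity on $K_1$, such that $K^*=\psi_1^{-1}(B)$ misses
$\Gamma$.

It now suffices to find $\psi_2\in\Aut\CC^2$, close to the identity on $K_1$, such that
$\psi_2^{-1}(K^*)$ is compatible with $f$. Then $\psi=\psi_1\circ\psi_2$ is the required map. We
construct a flow of $X=K_1\cup f(E_f)$ that is stationary near $K_1$, and apply Lemma \ref{AL}.

Choose an open and closed set $E_0\subset E\setminus A$ that contains all the $C_i$ and satisfies
$f(E_0\cap R_f)\cap K^*=\emptyset$. Its image will not be moved. The poles $p_1,\dots,p_m$ outside
$E_0$ are active and lie in different components of $E$. Enclose them in disjoint holes $H_j$ of a
larger regular set, each disjoint from $E_0\cup A$ and containing only one pole. Put
$E_j=E\cap H_j$ and $E_*=E\setminus(E_0\cup\dots\cup E_m)$. Then $E_*$ contains $A$ and no poles.

\emph{Step 2: the pieces with poles.} Let $\tau_j$ map $H_j$ conformally onto the unit disc, with
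$\tau_j(p_j)=0$, and put $E_j^s=\tau_j^{-1}(s\tau_j(E_j))$. Choose $s_0>0$ so small that
$f(E_j^{s_0})$ misses $K^*$ for all $j$. On $H_j$ we have $y=c_j/\tau_j+O(1)$. So $\re y$ is
bounded below on the sets $E_j^s$, uniformly for $s_0\le s\le1$. Now fix $L$ so large that
$\re y+L\ge2$ on $K^*$, on $X$ and on all these sets. Lemma \ref{convex} then applies to
\[
S_s=M\cup(E_0\cap R_f)\cup E_*\cup E_1^s\cup\dots\cup E_m^s,\qquad s_0\le s\le1 .
\]
The field $-\tau_j\,\partial/\partial\tau_j$ on the curve $f(H_j)\cap Z$ is divisible by $u$. Extend
the quotient holomorphically to a neighborhood of this Stein curve and multiply by $u$. Use the zero
field near the rest of $X$. The resulting flow carries $X$ through the polynomially convex sets
$K\cup f(S_s)$ to $K\cup f(S_{s_0})$.

\emph{Step 3: the remaining pieces.} Write $K\cup f(S_{s_0})$ as the disjoint union of $T=f(E_*)$ and
a compact set $X^0$. Call a product of two closed discs with analytic boundary, in some holomorphic
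chart, a \emph{box}. We claim that $T$ splits into finitely many disjoint compact parts, each with the
following property: it lies in a chart in which it has a neighborhood basis of polynomially convex
finite disjoint unions of boxes.

For a piece in a hole on which $f$ is holomorphic, use a tubular chart in which the surface is a
coordinate axis. The rest of $E_*$ may be taken to be a totally disconnected piece containing $A$. Its
image is totally disconnected, so we can work near one point, in a chart whose first coordinate is the
function $\pi$ of (A3). At a node $\{p,q\}$ we take the function belonging to $p$. Near the point,
$\pi(T)$ is totally disconnected, because $\pi\circ f$ is holomorphic on each branch. Each fibre of
$\pi$ in $T$ is covered by small disjoint discs, and these also cover the nearby fibres. Covering
$\pi(T)$ by small disjoint discs now proves the claim.

Take a small polynomially convex neighborhood of $X^0\cup T$ that splits according to these parts, and
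choose the boxes inside it. By the Oka--Weil theorem and Lemma \ref{hull}(a), the union of $X^0$ and the
boxes is polynomially convex. We may assume that the boxes lie in $\{\re y+L>1\}$ and miss $\{u=0\}$.
Choose a center in each box.

The set $\{\re y+L>1\}\setminus X^0$ is connected, since $K_1$ is polynomially convex and the rest of
$X^0$ has dimension at most two. Within this set, move the centers along polygonal paths, keeping them
distinct, to points outside $K^*$. By compactness and Lemma \ref{hull}(a), there is $\delta>0$ such that
$X^0$ together with the closed $\delta$-balls around the centers is polynomially convex at all times. We
also take $\delta$ so small that the balls stay disjoint from each other and from $X^0$, that they stay
in $\mathcal P$, and that the final balls miss $K^*$ and have polynomially convex union with it.

Now continue the flow, with the zero field near $X^0$. First contract each box within itself, by means of
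the Riemann maps of its factors, into the interior of its $\delta$-ball. Then translate the balls along
the paths. The hypotheses of Lemma \ref{AL} hold throughout.

Let $\psi_2$ be a close approximation given by that lemma. It is close to the identity on $K_1$. The flow
carries $f(E_f)\cap\CC^2$ to a closed set disjoint from the compact set $K^*$, so
$\psi_2(f(E_f)\cap\CC^2)$ misses $K^*$ as well. The set $\psi_2(f(A))$ is polynomially convex and lies in
the final balls. By Lemma \ref{hull}(a), $K^*\cup\psi_2(f(A))$ is polynomially convex. Hence
$\psi_2^{-1}(K^*)$ is compatible with $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} A.~Alarc\'on and F.~Forstneri\v c.
Embedded complex curves in the affine plane. arXiv:2301.10304.

\bibitem{al} E.~Anders\'en and L.~Lempert.
On the group of holomorphic automorphisms of $\CC^n$.
\emph{Invent. Math.}, 110:371--388, 1992.

\bibitem{dw} G.~D. Di Salvo and E.~F. Wold.
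Proper holomorphic embeddings of complements of large Cantor sets in $\CC^2$.
\emph{Ark. Mat.}, 60:323--333, 2022.

\bibitem{eg} L.~C. Evans and R.~F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{fo} F.~Forstneri\v c.
Noncritical holomorphic functions on Stein manifolds.
\emph{Acta Math.}, 191:143--189, 2003.

\bibitem{fw1} F.~Forstneri\v c and E.~F. Wold.
Bordered Riemann surfaces in $\CC^2$.
\emph{J. Math. Pures Appl.}, 91:100--114, 2009.

\bibitem{fw2} F.~Forstneri\v c and E.~F. Wold.
Embeddings of infinitely connected planar domains into $\CC^2$.
\emph{Anal. PDE}, 6:499--514, 2013.

\bibitem{fw3} F.~Forstneri\v c and E.~F. Wold.
Oka domains in Euclidean spaces. \emph{Int. Math. Res. Not.}, 2024.

\bibitem{gs} J.~Globevnik and B.~Stens{\o}nes.
Holomorphic embeddings of planar domains into $\CC^2$.
\emph{Math. Ann.}, 303:579--597, 1995.

\bibitem{ha} R.~Hartshorne.
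\emph{Ample Subvarieties of Algebraic Varieties}.
Lecture Notes in Math. 156, Springer, 1970.

\bibitem{hw} W.~Hurewicz and H.~Wallman.
\emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem{kp} F.~Kutzschebauch and P.-M. Poloni.
Embedding Riemann surfaces with isolated punctures into the complex plane.
arXiv:1811.08157.

\bibitem{ma} I.~Majcen.
Embedding certain infinitely connected subsets of bordered Riemann surfaces properly
into $\CC^2$. \emph{J. Geom. Anal.}, 19:695--707, 2009.

\bibitem{or} S.~Yu. Orevkov.
Proper analytic embedding of $\CC\PP^1$ minus a Cantor set into $\CC^2$.
\emph{Russian Math. Surveys}, 63:168--169, 2008.

\bibitem{rs} R.~Remmert and K.~Stein.
\"Uber die wesentlichen Singularit\"aten analytischer Mengen.
\emph{Math. Ann.}, 126:263--306, 1953.

\bibitem{rr} J.-P. Rosay and W.~Rudin.
Arakelian's approximation theorem. \emph{Amer. Math. Monthly}, 96:432--434, 1989.

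\bibitem{st} G.~Stolzenberg.
Uniform approximation on smooth curves. \emph{Acta Math.}, 115:185--198, 1966.

\bibitem{va} D.~Varolin.
The density property for complex manifolds and geometric structures.
\emph{J. Geom. Anal.}, 11:135--160, 2001.

\bibitem{w1} E.~F. Wold.
Proper holomorphic embeddings of finitely and some infinitely connected subsets of
$\CC$ into $\CC^2$. \emph{Math. Z.}, 252:1--9, 2006.

\bibitem{w2} E.~F. Wold.
Embedding subsets of tori properly into $\CC^2$.
\emph{Ann. Inst. Fourier}, 57:1537--1555, 2007.

\end{thebibliography}

\end{document}
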